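\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\dG}{d_{\rm G}}
\newcommand{\dC}{d_{\rm C}}
\newcommand{\dM}{d_{\rm M}}
\newcommand{\dL}{d_{\rm L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Optimal stability of Loewner chains and additive processes]{Optimal H\"older exponents for the correspondence between additive processes on the unit circle and Loewner chains}
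\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasebe and Hotta constructed homeomorphisms between generating families, additive processes on the unit circle, monotone convolution hemigroups and decreasing radial Loewner chains. This paper determines their moduli of continuity in Wasserstein-type distances. When the total mass and the $q$-variation of the drift are bounded, all twelve maps between the four objects are H\"older continuous, and we find the optimal exponent of each for every $q\ge1$. In particular, the correspondence between normalized radial Loewner chains and their driving measures has the exact exponent $1/4$ in both directions. Explicit estimates are also given for an arbitrary continuous drift.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and overview of the main results}

A radial Loewner chain and an additive process on the unit circle $\T$ can be described by the same infinitesimal data. More precisely, Hasebe and Hotta \cite{HH} put the following objects in bijection. We consider them on a time interval $[0,T]$.
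\begin{enumerate}
\item[(G)] \emph{Generating families} $(\alpha_t,\sigma_t)$. Here the drift $\alpha$ is a continuous real function, $\sigma_t$ is a finite measure on $\T$ which is setwise continuous and non-decreasing in $t$, and $\alpha_0=0$, $\sigma_0=0$.
\item[(C)] Continuous hemigroups $(\mu_{s,t})$ for the classical convolution $\circledast$ on $\T$, that is, the laws of the increments of additive processes.
\item[(M)] Continuous hemigroups $(\nu_{s,t})$ for the multiplicative monotone convolution $\circlearrowright$, or their transition mappings $f_{s,t}\colon\D\to\D$.
\item[(L)] Multiplicative Loewner chains $f_t=f_{0,t}$, or the marginal laws $\nu_{0,t}$.
\end{enumerate}
Their main theorem says that these bijections are homeomorphisms. Its proof uses compactness and gives no rate. Our goal is to find the exact rate for every passage from one object to another.

Let $W_1$ be the Wasserstein distance for the arc length metric on $\T$. For a signed measure $\tau$ let $\|\tau\|_*=\sup\{|\int\vp\,d\tau|:|\vp|\le1,\ \Lip\vp\le1\}$. Given two generating families, the second marked by a tilde, put
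\begin{align*}
\dG&=\sup_t\big(1\wedge|\alpha_t-\tilde\alpha_t|+\|\sigma_t-\tilde\sigma_t\|_*\big),&
\dC&=\sup_{s\le t}W_1(\mu_{s,t},\tilde\mu_{s,t}),\\
\dM&=\sup_{s\le t}W_1(\nu_{s,t},\tilde\nu_{s,t}),&
\dL&=\sup_{t}W_1(\nu_{0,t},\tilde\nu_{0,t}).
\end{align*}
Since the Lipschitz unit ball is compact, these distances induce the topologies of \cite{HH} on $[0,T]$. For $A>0$ and $q\ge1$, let $\mathcal G_{A,q}$ consist of the generating families such that $\sigma_T(\T)\le A$ and $\sum_j|\alpha_{t_{j+1}}-\alpha_{t_j}|^q\le A^q$ for all partitions $(t_j)$ of $[0,T]$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccc}
$X\backslash Y$&G&C&M&L\\\hline
G&--&$3$&$3+q$&$3+q$\\
C&$3$&--&$\max\{5,3+q\}$&$\max\{5,3+q\}$\\
M&$\max\{3,1+q\}$&$\max\{3,3q-1\}$&--&$1$\\
L&$\max\{4,2+q\}$&$\max\{6,3q+2\}$&$4$&--
\end{tabular}
\medskip
\caption{The numbers $\kappa_{XY}$}\label{tab}
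\end{table}

\begin{theorem}\label{main}
Let $A>0$, $q\ge1$, and let $X\ne Y$ be among {\rm G, C, M, L}. There is $C=C(A,q)$ such that
\[
d_Y\le C\,d_X^{\,1/\kappa_{XY}}\qquad\text{on }\mathcal G_{A,q}.
\]
Each of these bounds has the optimal order: there are $c>0$ and a sequence of pairs in $\mathcal G_{A,q}$ with $0<d_X\to0$ and $d_Y\ge c\,d_X^{1/\kappa_{XY}}$.
\end{theorem}

Thus, for drifts of bounded variation, the bijection from classical to monotone hemigroups has exponent $1/5$ and its inverse has exponent $1/3$. These exponents persist up to $q=2$ and $q=4/3$ respectively, and then deteriorate. The classical setting of Loewner theory is included as follows.

\begin{corollary}\label{cor}
For decreasing radial Loewner chains on $[0,T]$ with $f_t'(0)=e^{-t}$ we have $\dL\le C_T\dG^{1/4}$ and $\dG\le C_T\dL^{1/4}$. Neither exponent can be increased.
\end{corollary}

Without any control of the drift the correspondence is not uniformly continuous (Remark \ref{nouniform}). There is nevertheless an explicit estimate at every point. It involves
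\[
V_\alpha(\ve)=\inf\{\Var\beta:\ \beta\text{ is continuous},\ \beta_0=0,\ \sup|\alpha-\beta|\le\ve\},
\]
a version of the truncated variation \cite{Loc}, which is finite for every continuous $\alpha$ and every $\ve>0$. Let $\varrho$ be the hyperbolic distance on $\D$ with density $2/(1-|z|^2)$.

\begin{theorem}\label{general}
Suppose that $\sigma_T(\T),\tilde\sigma_T(\T)\le A$. Let $\ve>0$ and $V=V_\alpha(\ve)$. The following hold with $C=C(A)$.
\begin{enumerate}[label=\rm(\roman*)]
\item $\dC\le C\dG^{1/3}$, $\dG\le C\dC^{1/3}$ and $\dL\le\dM\le C\dL^{1/4}$.
\item For $s\le t$ and $|z|=1-y\in(0,1)$,
\[
1\wedge\varrho(f_{s,t}(z),\tilde f_{s,t}(z))\le\frac{C\ve}y+C\min\Big\{\dG\frac{1+V}{y^4},\ \dC\Big(\frac1{y^5}+\frac V{y^4}\Big)\Big\}.
\]
\item For every $n\in\N$,
\begin{align*}
\dG&\le C\big[n^{-1}+\ve+\min\{\dM(n^2+nV),\ \dL(n^3+n^2V)\}\big],\\
\dC&\le C\big[n^{-1}+\ve n^2+\min\{\dM(n^2+nV),\ \dL(n^5+n^4V)\}\big].
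\end{align*}
\end{enumerate}
\end{theorem}

Only one of the two drifts enters $V$. Hence Theorem \ref{general}, together with \eqref{hyp} below, gives a rate in the homeomorphism theorem of \cite{HH} in its full generality. From \cite{HH} we use the construction of the bijections, but not their continuity.

\subsection{Further background: continuity of the Loewner transform}

For normalized radial chains, continuity with respect to the driving measure goes back to Johansson Viklund, Sola and Turner \cite{JST}, and the homeomorphism property to Miller and Sheffield \cite{MS}. The link with monotone probability was developed in \cite{FHS}. Hasebe, Hotta and Murayama \cite{HHM} have since established the counterpart of \cite{HH} on the real line, a setting not treated here. These convergence theorems are qualitative.

Rates are known when the driving measures are point masses moving along uniformly close driving functions. Johansson Viklund, Rohde and Wong \cite{JRW} and Johansson Viklund \cite{JV} obtained bounds of essentially the order $\ve/y$ at distance $y$ from the boundary. Proposition \ref{forward}(1) is of this type, and as in those papers we compare backward flows through a linear differential equation. The new difficulty is that $\dG$ also allows mass to be moved in time.

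On the classical side, Wasserstein bounds in terms of characteristics appear in \cite{MR,BP,Aut}. The bound $\dC\le C\dG^{1/3}$ is a standard smoothing estimate, for which we claim no novelty. To our knowledge, the nontrivial entries of Table \ref{tab} involving M or L are new.

\subsection{Organization of the paper}
Section \ref{s2} recalls the bijections and treats classical hemigroups. Section \ref{s3} proves Theorem \ref{general} and the upper bounds in Theorem \ref{main}. Section \ref{s4} constructs the examples showing optimality. Two lemmas on the Wasserstein distance are proved in Appendix \ref{app}.

\section{Generating families and classical convolution hemigroups}\label{s2}

\subsection{Preliminaries}
We identify $x\in\mathbb R/2\pi\mathbb Z$ with $e^{ix}\in\T$, so $\delta_x$ is the point mass at $e^{ix}$. Write $e_k(x)=e^{ikx}$, $\hat\tau(k)=\int e_k\,d\tau$ and $m_t=\sigma_t(\T)$. Increments are denoted by $\alpha_{s,t}$, $\sigma_{s,t}$, $m_{s,t}$. The symbol $\Delta$ means a quantity minus its counterpart with a tilde, and $\|\cdot\|$ is the supremum norm. In Sections \ref{s2} and \ref{s3} we assume $m_T,\tilde m_T\le A$, and the constants $c,C>0$ depend only on $A$ (and on $q$ when it is present).

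Let $\cT_n$ be the space of real trigonometric polynomials of degree at most $n$. We use two classical facts \cite{Zyg}. Bernstein's inequality says $\|\vp'\|\le n\|\vp\|$ on $\cT_n$. By Jackson's theorem, a Lipschitz function $\vp$ has an approximation $\vp_n\in\cT_n$ with
\begin{equation}\label{jackson}
\|\vp-\vp_n\|\le Cn^{-1}\Lip\vp,\qquad\|\vp_n\|\le\|\vp\|,\qquad\|\vp_n'\|\le\Lip\vp.
\end{equation}
For smooth $\vp$ and $z\in\D$ define
\begin{align*}
K_\vp(x)&=\frac{\vp(x)-\vp(0)-\vp'(0)\sin x}{1-\cos x},&\ell_{s,t}(\vp)&=\alpha_{s,t}\vp'(0)+\int K_\vp\,d\sigma_{s,t},\\
H(z,x)&=\frac{1+ze^{ix}}{1-ze^{ix}},&P_{s,t}(z)&=-i\alpha_{s,t}+\int H(z,x)\,\sigma_{s,t}(dx).
\end{align*}
Taylor's formula and periodicity give
\begin{equation}\label{K}
\|K_\vp\|\le C\|\vp''\|,\qquad\|K_\vp'\|\le C\|\vp'''\|,\qquad K_{(1-\cos)\vp}=\vp.
\end{equation}
The L\'evy--Khintchine representation and a power series identity \cite[Sections 2.2 and 3.2]{HH} read
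\begin{equation}\label{LK}
\hat\mu_{s,t}(k)=\exp\ell_{s,t}(e_k),\qquad\sum_{k\ge1}\ell_{s,t}(e_k)z^k=-\frac{zP_{s,t}(z)}{(1-z)^2}.
\end{equation}

For a measure $\nu$ let $\psi_\nu(z)=\sum_{k\ge1}\hat\nu(k)z^k$. The $\eta$-transform of a probability measure is $\eta_\nu=\psi_\nu/(1+\psi_\nu)$. It satisfies $\eta_{\lambda\circlearrowright\nu}=\eta_\lambda\circ\eta_\nu$, and $f_{s,t}=\eta_{\nu_{s,t}}$. The chain of a generating family is defined as follows \cite[Sections 3.3 and 3.4]{HH}. Let $\Sigma(B\times[0,t])=\sigma_t(B)$, and let $\Pi$ be the image of $\Sigma$ under $(x,t)\mapsto(x-\alpha_t,t)$. There is a unique multiplicative Loewner chain with $g_t'(0)>0$ and
\[
g_t(z)=z-z\int_{\T\times[0,t]}g_s'(z)H(z,x)\,\Pi(dx\,ds).
\]
Then $f_t(z)=g_t(e^{i\alpha_t}z)$ and $f_{s,t}=f_s^{-1}\circ f_t$. All these maps are univalent and fix $0$. We record three consequences.

\begin{enumerate}[label=\rm(P\arabic*)]
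\item\label{P1} The chain $(f_{s,t})_{t\ge s}$ has generating family $(\alpha_{s,t},\sigma_{s,t})_{t\ge s}$. If $\gamma$ is continuous and $\gamma_0=0$, then $e^{i\gamma_s}f_{s,t}(e^{-i\gamma_t}z)$ has generating family $(\alpha-\gamma,\sigma^\gamma)$, where $\sigma^\gamma$ is obtained by moving the mass added at time $t$ by $-\gamma_t$. We call this the \emph{frame $\gamma$}.
\item\label{P2} The four distances are invariant under a common homeomorphic change of time. Finitely many generating families with drifts of bounded variation can thus be made Lipschitz in time. Then $p_t=\partial_tP_{0,t}$ has non-negative real part, and the Loewner equations hold for a.e.\ time:
\[
\partial_tf_{s,t}(z)=-zp_t(z)f_{s,t}'(z),\qquad\partial_sf_{s,t}(z)=f_{s,t}(z)\,p_s(f_{s,t}(z)).
\]
\item\label{P3} We have $\hat\mu_{0,t}(1)=\hat\nu_{0,t}(1)=f_t'(0)=e^{i\alpha_t-m_t}$. By continuity in $t$, if $d$ is any of the four distances and $d\le c$, then $\|\Delta\alpha\|+\|\Delta m\|\le Cd$.
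\end{enumerate}
All four distances are at most $C$. In proving an estimate in terms of $d$, we therefore assume $d\le c$ without further mention.

\subsection{Stability of $\circledast$-convolution hemigroups}

Let $\mu^\lambda_{s,t}$, $0\le\lambda\le1$, correspond to the linear interpolation of the two generating families. Differentiating \eqref{LK} in $\lambda$ gives, for $\vp=e_k$ and hence for all trigonometric polynomials,
\begin{equation}\label{duh}
\int\vp\,d\Delta\mu_{s,t}=\int_0^1\!\!\int_\T\Delta\ell_{s,t}(\vp(u+\cdot))\,\mu^\lambda_{s,t}(du)\,d\lambda.
\end{equation}
With \eqref{jackson} we obtain
\begin{equation}\label{toC}
\dC\le C/n+\sup\{|\Delta\ell_{s,t}(\vp)|:s\le t,\ \vp\in\cT_n,\ \|\vp'\|\le1\}.
\end{equation}
By \eqref{K} and Bernstein's inequality the supremum is at most $Cn^2\dG$. Taking $n\asymp\dG^{-1/3}$ proves $\dC\le C\dG^{1/3}$.

\begin{proposition}\label{classinv}
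For $\vp\in\cT_n$ and $s\le t$,
\[
\Big|\int K_\vp\,d\Delta\sigma_{s,t}\Big|\le C\dC\big(1+n^2(m_{s,t}+\tilde m_{s,t})\big)\|\vp'\|.
\]
Consequently $\dG\le C\dC^{1/3}$.
\end{proposition}

\begin{proof}
By subdividing $[s,t]$ we may assume $m_{s,t}+\tilde m_{s,t}\le c/n^2$. The operator $L\vp(u)=\int K_{\vp(u+\cdot)}\,d\sigma_{s,t}$ is a Fourier multiplier on $(\cT_n,\|\cdot\|)$. By \eqref{K}, both $L$ and $\tilde L$ have norm at most $1/4$ if $c$ is small. Since $e^L\vp(u)=\int\vp(u+x-\alpha_{s,t})\,\mu_{s,t}(dx)$, \ref{P3} gives $\|(e^L-e^{\tilde L})\vp\|\le C\dC\|\vp'\|$. Moreover
\[
e^L-e^{\tilde L}=\Big(\int_0^1e^{\lambda L+(1-\lambda)\tilde L}\,d\lambda\Big)(L-\tilde L),
\]
and the first factor is within $e^{1/4}-1<1/2$ of the identity. This proves the estimate. Applied to $(1-\cos)\vp_n$, with $\vp_n$ as in \eqref{jackson}, it gives $\dG\le C(1/n+n^2\dC)$.
\end{proof}

\begin{remark}
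The marginals $\mu_{0,t}$ alone give much less. Let $d_0=\sup_tW_1(\mu_{0,t},\tilde\mu_{0,t})$. By \eqref{K} and \eqref{LK},
\begin{equation}\label{second}
e^{-2\hat\sigma_t(k)}=\hat\mu_{0,t}(k+1)\hat\mu_{0,t}(k-1)/\hat\mu_{0,t}(k)^2,
\end{equation}
and $|\hat\mu_{0,t}(k)|\ge e^{-Ak^2}$. Taking logarithms continuously in $t$, we get $\dG\le C/n+e^{Cn^2}d_0$. Hence $\dG\le C(\log(1/d_0))^{-1/2}$ for small $d_0$. This order is optimal: a common Gaussian piece placed before the second pair of Example \ref{exC} gives $d_0\le Ce^{-cn^2}$ and $\dG\ge c/n$.
\end{remark}

\section{Stability of Loewner chains and monotone convolution hemigroups}\label{s3}

For a function $F$ on $\D$ put $I(F,y)=\frac1{2\pi}\int_0^{2\pi}|F((1-y)e^{ix})|\,dx$. Lemma \ref{dual} converts bounds on these means into bounds on $W_1$ and back. In particular it gives
\begin{equation}\label{hyp}
W_1(\nu,\tilde\nu)\le C\int_0^1\sup_{|z|=1-y}1\wedge\varrho(\eta_\nu(z),\eta_{\tilde\nu}(z))\,dy.
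\end{equation}

\subsection{From generating families to Loewner chains}

The point of the next proof is that mass close to a trajectory of the backward flow pushes it away from the boundary. For zero drift the hyperbolic length of the trajectory is therefore $O(1/y)$, although its hyperbolic speed can be of order $1/y^2$.

\begin{proposition}\label{forward}
Let $|z|=1-y\in(0,1)$, $s\le t$ and $\varrho_*=\varrho(f_{s,t}(z),\tilde f_{s,t}(z))$.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $\sigma=\tilde\sigma$, then $\varrho_*\le3\|\Delta\alpha\|/y$.
\item Let $\alpha=\tilde\alpha=\beta$ have bounded variation. Suppose that $[s,t]$ is divided into $N$ intervals such that $|\Delta P_{u,v}|+y|\Delta P_{u,v}'|\le E$ on $\{|w|\le1-y\}$ whenever $u\le v$ lie in the same interval. Then
\[
\varrho_*\le\frac{CE}y\Big(N+\frac{1+\Var\beta}y\Big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
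We may assume that everything is Lipschitz in time. In (2) this is \ref{P2}. In (1), make $m_t$ Lipschitz and approximate the drifts uniformly by Lipschitz functions. In the frame $\alpha$ the Herglotz function is $\int H(z,x-\alpha_t)\,\dot\sigma_t(dx)$, so the transition mappings converge by Gronwall's inequality.

Interpolate linearly from the tilded family to the other one with a parameter $\lambda$. Below, $p$, $m$ and $w(r)=f_{r,t}(z)$ refer to the interpolated family. It suffices to bound the hyperbolic speed $S$ of $\lambda\mapsto w(s)$.

\smallskip\noindent\textbf{Step 1:} a formula for the speed. Put $Y=-\log|w|$. Then $\dot Y=-\Re p_r(w)\le0$ and $Y\ge y$. The Schwarz--Pick lemma gives
\[
|wp_r'(w)|\le\frac{2|w|\Re p_r(w)}{1-|w|^2}=\frac{-\dot Y}{\sinh Y}\le\frac{-\dot Y}Y.
\]
The function $u=\partial_\lambda\log w$ solves $\dot u=wp_r'(w)u+\Delta p_r(w)$ with $u(t)=0$, and $S=|u(s)|/\sinh Y(s)$. Therefore
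\begin{equation}\label{speed}
S\le\Big|\int_s^tb(r)\Delta p_r(w(r))\,dr\Big|,\qquad b(r)=\frac1{Y(s)}\exp\Big(-\int_s^rw(v)p_v'(w(v))\,dv\Big).
\end{equation}
We have $|b|\le1/Y\le1/y$ and $|\dot b|\le-\dot Y/Y^2$, so $\Var b\le1/y$. In case (1), $\Delta p_r=-i\Delta\dot\alpha_r$, and integration by parts finishes the proof.

\smallskip\noindent\textbf{Step 2:} the length of the trajectory. Since $|H(w,x)|^2\le4\Re H(w,x)/(1-|w|^2)$, the Cauchy--Schwarz inequality yields
\[
|\dot w|\le|\dot\beta|+2\big(\dot m\,|\dot Y|/(1-e^{-2Y})\big)^{1/2}.
\]
Applying Cauchy--Schwarz again, now in time, we get
\[
\int_s^t|b\dot w|\,dr\le\frac{\Var\beta}y+2\sqrt A\Big(\int_y^\infty\frac{dY}{Y^2(1-e^{-2Y})}\Big)^{1/2}\le\frac{\Var\beta+C}y.
\]
On an interval of the partition with left endpoint $v$,
\[
\Delta p_r(w(r))=\frac d{dr}\big[\Delta P_{v,r}(w(r))\big]-\Delta P_{v,r}'(w(r))\,\dot w(r).
\]
Integrate by parts in \eqref{speed} and sum over the intervals. This gives $S\le NE/y+E\Var b+(E/y)\int|b\dot w|\,dr$, which is (2).
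\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(ii)]
Choose $\beta$ with $\beta_0=0$, $\|\alpha-\beta\|\le\ve$ and $\Var\beta\le V+1$. We pass from $(\alpha,\sigma)$ to $(\tilde\alpha,\tilde\sigma)$ through $(\beta,\sigma)$ and $(\beta,\tilde\sigma)$. By Proposition \ref{forward}(1) and \ref{P3}, the first and last steps cost $C(\ve+d)/y$, where $d$ is $\dG$ or $\dC$. In the middle step,
\[
\Delta P_{u,v}(z)=\Delta\hat\sigma_{u,v}(0)+2\sum_{k\ge1}\Delta\hat\sigma_{u,v}(k)z^k.
\]
As $|\Delta\hat\sigma_{u,v}(k)|\le C(k+1)\dG$, we can use Proposition \ref{forward}(2) with $N=1$ and $E=C\dG/y^2$. Alternatively, divide $[s,t]$ into $N\le C/y^2$ intervals on which $m+\tilde m$ increases by at most $y^2$. On each of them Proposition \ref{classinv} and \eqref{K} give $|\Delta\hat\sigma_{u,v}(k)|\le C\dC(k+1)(1+(k+1)^2y^2)$. So we can take $E=C\dC/y^2$.
\end{proof}

\subsection{From Loewner chains to generating families}

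Fix $\beta$ as in the last proof, and change time so that $\beta$, $m$ and $\tilde m$ are Lipschitz. Put
\[
k_r(y)=|\dot\beta_r|/y+(\dot m_r+\dot{\tilde m}_r)/y^2.
\]

\begin{proposition}\label{inverse}
For $\vp\in\cT_n$ with $\|\vp'\|\le1$ and $s\le t$,
\begin{align}
\Big|\int K_\vp\,d\Delta\sigma_{s,t}\Big|&\le C\dM(n^2+nV)+C(\ve+\dM)\|K_\vp'\|,\label{i1}\\
\Big|\int K_\vp\,d\Delta\sigma_t\Big|&\le C\dL(n^5+n^4V)+C(\ve+\dL)\|K_\vp'\|,\label{i2}\\
\Big|\int\vp\,d\Delta\sigma_t\Big|&\le C\dL(n^3+n^2V+\|\vp\|)+C\ve.\label{i3}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1:} an identity. Fix an interval $[u,v]$. Let $d=\dM$, or let $d=\dL$ if $u=0$. Consider the chains $(f_{u,r})_{r\ge u}$ and $(\tilde f_{u,r})_{r\ge u}$ in the frames $\gamma_r=\alpha_{u,r}-\beta_{u,r}$ and $\tilde\gamma_r=\tilde\alpha_{u,r}-\beta_{u,r}$. In these frames both have drift $\beta_{u,r}$. In this proof $P$ and $p$ refer to these frames, and we set $\tau=\sigma^\gamma_{u,v}-\tilde\sigma^{\tilde\gamma}_{u,v}$. Since $|\gamma|,|\tilde\gamma|\le C(\ve+d)$, every smooth function $\phi$ satisfies
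\begin{equation}\label{frame}
\Big|\int\phi\,d(\Delta\sigma_{u,v}-\tau)\Big|\le C(\ve+d)\|\phi'\|(m_{u,v}+\tilde m_{u,v}).
\end{equation}

Let $\psi_r$ be the moment generating function of the law with $\eta$-transform $f_{u,r}(e^{-i\gamma_r}z)$, and define $\tilde\psi_r$ likewise. These laws are rotations of $\nu_{u,r}$ and $\tilde\nu_{u,r}$ by angles which differ by at most $Cd$. So their distance is at most $Cd$, and Lemma \ref{dual}(1) gives
\begin{equation}\label{means}
I(\Delta\psi_r,y)+yI(\Delta\psi_r',y)\le Cd/y.
\end{equation}
The function $\psi_r$ is univalent, $\psi_u=z/(1-z)$, and $\dot\psi_r=-zp_r\psi_r'$. For $|z|=1-y$, Koebe's inequality $|\psi_r''/\psi_r'|\le6/y$ implies
\begin{equation}\label{logder}
|\partial_r\log\psi_r'|=|(zp_r)'+zp_r\psi_r''/\psi_r'|\le Ck_r(y).
\end{equation}
Subtracting the two Loewner equations gives $-z\Delta p_r=(\Delta\dot\psi_r+z\tilde p_r\Delta\psi_r')/\psi_r'$. Integration by parts leads to
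\begin{equation}\label{identity}
-z\Delta P_{u,v}=\frac{\Delta\psi_v}{\psi_v'}+\int_u^v\frac{\Delta\psi_r\,\partial_r\log\psi_r'+z\tilde p_r\Delta\psi_r'}{\psi_r'}\,dr.
\end{equation}
The numerator of the integrand is bounded by $Ck_r(y)(|\Delta\psi_r|+y|\Delta\psi_r'|)$. By \eqref{LK}, the function $\Lambda=-z\Delta P_{u,v}/(1-z)^2$ equals $\sum_{k\ge1}z^k\int K_{e_k}\,d\tau$.

\smallskip\noindent\textbf{Step 2:} proof of \eqref{i1}. Put $y_0=1/(8n)$. Divide $[s,t]$ into at most $C(n^2+nV)$ intervals $[u,v]$ with $\int_u^vk_r(y_0)\,dr\le1$. For $y\ge y_0$ we then have $\int_u^vk_r(y)\,dr\le y_0/y$. By \eqref{logder},
\[
\big|\log[(1-z)^2\psi_r'(z)]\big|\le Cy_0/y\qquad(|z|=1-y,\ u\le r\le v).
\]
Dividing \eqref{identity} by $(1-z)^2$ and using \eqref{means}, we obtain $I(\Lambda-\Delta\psi_v,y)\le C\dM y_0/y^2$. The integral of this bound over $[y_0,1]$ is at most $C\dM$. By Lemma \ref{dual}(2), $\int K_\vp\,d\tau$ differs by at most $C\dM$ from the integral of $\vp$ against the difference of the two rotated laws at time $v$. That integral is itself at most $C\dM$. Now use \eqref{frame} and sum over the intervals.

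\smallskip\noindent\textbf{Step 3:} proof of \eqref{i2} and \eqref{i3}. Take $[u,v]=[0,t]$. The distortion theorem gives
\begin{equation}\label{koebe}
|\psi_r'(z)|\ge e^{-A}y/8\qquad(|z|\le1-y).
\end{equation}
Hence \eqref{means} and \eqref{identity} show that
\[
I(\Delta P_{0,t},y)\le C\dL(y^{-4}+Vy^{-3})
\]
for $y\le1/2$, and then for all $y$ by monotonicity of the means. The same bound holds for $\psi_\tau=(\Delta P_{0,t}-\Delta P_{0,t}(0))/2$, and it holds for $\Lambda$ with an extra factor $y^{-2}$. Also $|\tau(\T)|=|\Delta m_t|\le C\dL$. Lemma \ref{dual}(2) and \eqref{frame} give both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i) and (iii)]
For the bounds on $\dG$ in (iii), take $\vp_n$ from \eqref{jackson}, and apply \eqref{i1} to $(1-\cos)\vp_n$ and \eqref{i3} to $\vp_n$. For the bounds on $\dC$, insert \eqref{i1} or \eqref{i2} in \eqref{toC} and use $\|K_\vp'\|\le Cn^2$. In each case the drift is controlled by \ref{P3}.

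In (i) it remains to prove $\dM\le C\dL^{1/4}$. Now let $\psi_r=\psi_{\nu_{0,r}}$, $|z|=1-y$, $w=f_{s,t}(z)$ and $\tilde w=\tilde f_{s,t}(z)$. Then $|w|,|\tilde w|\le1-y$, $\psi_s(w)=\psi_t(z)$ and $\tilde\psi_s(\tilde w)=\tilde\psi_t(z)$. By Lemma \ref{dual}(1),
\[
|\psi_s(w)-\psi_s(\tilde w)|\le|\Delta\psi_t(z)|+|\Delta\psi_s(\tilde w)|\le C\dL/y^2.
\]
By Koebe's growth theorem the left side is at least $\frac14(1-|w|^2)|\psi_s'(w)|\tanh(\varrho(w,\tilde w)/2)$. Thus \eqref{koebe} gives $1\wedge\varrho(w,\tilde w)\le C\dL/y^4$, and \eqref{hyp} finishes the proof.
\end{proof}

\subsection{H\"older continuity of the bijections}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Consider the successive times at which $\alpha$ has moved by $\ve/2$. There are at most $(2A/\ve)^q$ of them. Interpolating linearly between them, and continuing by a constant after the last one, shows that $V_\alpha(\ve)\le C\ve^{1-q}$.

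Let $d=\dG$ or $\dC$. Theorem \ref{general}(ii) with $\ve=(d/y^3)^{1/q}$ gives the bound $C(d^{1/q}y^{-1-3/q}+dy^{-4})$, with an extra term $Cdy^{-5}$ if $d=\dC$. By \eqref{hyp}, for $0<y_0<1$,
\[
\dL\le\dM\le C(y_0+d^{1/q}y_0^{-3/q}+dy_0^{-3}),
\]
with an extra term $Cdy_0^{-4}$ if $d=\dC$. Choose $y_0=d^{1/\kappa}$, where $\kappa$ is the corresponding entry of Table \ref{tab}.

In Theorem \ref{general}(iii), choose $\ve=n^{-1}$ for $\dG$ and $\ve=n^{-3}$ for $\dC$. We get
\begin{align*}
\dG&\le C/n+C\min\{\dM(n^2+n^q),\ \dL(n^3+n^{q+1})\},\\
\dC&\le C/n+C\min\{\dM(n^2+n^{3q-2}),\ \dL(n^5+n^{3q+1})\}.
\end{align*}
Take $n\asymp d_X^{-1/\kappa_{XY}}$. The remaining entries are in Theorem \ref{general}(i).
\end{proof}

\section{Optimality of the exponents}\label{s4}

Throughout, $n\to\infty$ and $y=2\pi/n$. We construct pairs with $d_X\le Cy^{\kappa}$ and $d_Y\ge cy$. The number $\omega>0$ is small and fixed. Constants may depend on $A$, $q$ and the fixed parameters, but not on $y$. By \ref{P2} the choice of the time interval is immaterial. All pairs belong to $\mathcal G_{A,q}$ when the fixed parameters are small. For the drifts this follows from $\sum_j|\alpha_{t_{j+1}}-\alpha_{t_j}|^q\le(2\|\alpha\|)^{q-1}\Var\alpha$.

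\subsection{Classical hemigroups and a time lag}

We use the bound $\dC\ge|\Delta\hat\mu_{0,T}(n)|/(2n)$. The functions $\cK_y(\xi)=y^2K_{e_n}(y\xi)$ converge locally uniformly, with all derivatives, to $\cK(\xi)=2(e^{2\pi i\xi}-1-2\pi i\xi)/\xi^2$. At positive integers $j$,
\begin{equation}\label{res}
\cK(j)=-4\pi i/j,\qquad\cK'(j)=8\pi i/j^2,\qquad\Re\cK_y(j)=0.
\end{equation}

\begin{example}\label{exC}
Let $T=1$ and $\alpha=\tilde\alpha=0$. For $\sigma_t=ty^2\delta_0$ and $\tilde\sigma_t=ty^2\delta_y$ we have $\dG\le y^3$, $|\hat\mu_{0,1}(n)|=e^{-4\pi^2}$ and $|\hat{\tilde\mu}_{0,1}(n)|=1$. Hence $\dC\ge cy$.

Next let $\sigma_t$ and $\tilde\sigma_t$ be the measures $\omega t[\delta_0+(1-\cos x)(1\pm\cos nx)\,dx/2\pi]$. The test function $n^{-1}\cos nx$ shows $\dG\ge cy$. The laws $\mu_{s,s+u}$ and $\tilde\mu_{s,s+u}$ differ only in the Fourier coefficients of order $\pm n$, and by at most $Cue^{-\omega un^2}\le Cy^2$. Hence $\dC\le Cy^3$.
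\end{example}

\begin{example}\label{exlag}
Divide $[0,1]$ into $N=\lfloor y^{-3q}\rfloor$ periods. In each period the common drift rests at $0$, rises to $\omega y^3$, rests there, and returns to $0$. During the first rest $\sigma$ gains $(\omega/N)\delta_y$. During the second rest $\tilde\sigma$ gains $(\omega/N)\delta_{y+\omega y^3}$. By \eqref{res}, $\Delta\ell_{0,1}(e_n)\to-8\pi i\omega^2$ and $|\hat\mu_{0,1}(n)|=1$. So $\dC\ge cy$.

In the frame $\alpha$, both families put all their mass at $y$. Consequently $\nu_{s,t}$ and $\tilde\nu_{s,t}$ are obtained by a common rotation from $\lambda_u$ and $\lambda_{\tilde u}$. Here $(\lambda_u)$ is the $\circlearrowright$-semigroup with Herglotz function $H(\cdot,y+\alpha_s)$, and $|u-\tilde u|\le\omega/N$. Let $\vp$ be a trigonometric polynomial and $\phi=U_{\lambda_u}\vp$, in the notation of Lemma \ref{contraction}. That lemma, \ref{P2} and \eqref{LK} give
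\[
\Big|\frac d{du}\int\vp\,d\lambda_u\Big|=|K_\phi(y+\alpha_s)|\le C\|\phi'\|/y\le C\|\vp'\|/y.
\]
Therefore $\dM\le C/(Ny)\le Cy^{3q-1}$.
\end{example}

\subsection{Perturbations near an atom}

\begin{lemma}\label{first}
Let $\zeta\in\T$, $z_0=(1-y)\zeta$ and $D=\{|z-z_0|\le y/2\}$. Let $F$ be a fixed holomorphic self-mapping of $\D$ with $F(0)=0$ which extends conformally near $\zeta$ with $F(\zeta)=1$. Suppose that
\[
\int_s^t\sup_D(|p_r|+|\tilde p_r|)\,dr\le C_0\omega y,\qquad|\Delta P_{s,t}(z_0)|\ge c_0\omega y.
\]
If $\omega$ is small in terms of $c_0$ and $C_0$, then the laws with $\eta$-transforms $F\circ f_{s,t}$ and $F\circ\tilde f_{s,t}$ are at distance at least $cy$ for small $y$.
\end{lemma}

\begin{proof}
The trajectory $f_{r,t}(z_0)$ stays within $C_0\omega y\le y/4$ of $z_0$. Cauchy's estimate then gives $f_{s,t}(z_0)=z_0-z_0P_{s,t}(z_0)+O(C_0^2\omega^2y)$, and likewise for $\tilde f$. So the two $\eta$-transforms at $z_0$ are within $Cy$ of $1$ and at least $cy$ apart. Thus $|\Delta\psi(z_0)|\ge c/y$, and Lemma \ref{dual}(1) applies.
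\end{proof}

In the next two examples both families begin, on the time interval $[-1,0]$, with zero drift and a small fixed mass at $-\pi/2$. The resulting map $F$ is a short-time flow of $-zH(z,-\pi/2)$. This vector field is holomorphic near $1$, tangent to $\T$, and equal to $i$ at $1$. Hence $F$ is as in Lemma \ref{first} with $\zeta=e^{-ib}$ for a small fixed $b>0$. For fixed $u$ we have $yH(z_0,b+uy)\to2/(1-iu)$.

\begin{example}\label{exosc}
Divide $[0,1]$ into $N=\lfloor\omega y^{-q}\rfloor$ periods, and put $a=\omega y^2/(2N)$. In each period the common drift rests at $0$, rises to $y$, rests there, and returns to $0$. During the first rest, $\sigma$ gains $a\delta_b$ and $\tilde\sigma$ gains $a\delta_{b+y}$. During the second rest these two gains are exchanged.

Every $\Delta\sigma_{s,t}$ is a multiple of $\delta_b-\delta_{b+y}$ with coefficient at most $a$ in modulus. Near $b$ we have $|K_\vp'|\le C\|\vp'\|$. So \eqref{duh} gives $\dG+\dC\le Cay\le Cy^{3+q}$.

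The frame $\alpha$ does not change the maps at time $1$. In this frame the total gains on $[0,1]$ are $\omega y^2\delta_b$ and $\frac12\omega y^2(\delta_{b-y}+\delta_{b+y})$. Thus $\Delta P_{0,1}(z_0)=(1+o(1))\omega y$, and Lemma \ref{first} gives $\dL\ge cy$.

For $q=1$ the drift can be removed. Call the above drift $\gamma$ and set $\alpha=\tilde\alpha=0$. Add to both families mass at the rate $|\dot\gamma|$, placed at $b-\pi/2$ when $\dot\gamma>0$ and at $b+\pi/2$ when $\dot\gamma<0$. The added mass is $2Ny\le2\omega$, and $\dG$ is unchanged. In the frame $\gamma$, both Herglotz functions acquire the same term $i\dot\gamma+|\dot\gamma|H(z,b\mp\pi/2-\gamma)$. On $D$ it is $O(y|\dot\gamma|)$, so Lemma \ref{first} still applies.
\end{example}

\begin{example}\label{exfive}
On $[0,\omega]$ let the drifts vanish, and let
\[
\dot\sigma=\delta_0+\delta_{2b}+y^2(\delta_b+3\delta_{b+2y}),\qquad\dot{\tilde\sigma}=\delta_0+\delta_{2b}+y^2(3\delta_{b+y}+\delta_{b+3y}).
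\]
Since $H(\zeta,0)+H(\zeta,2b)=0$, both Herglotz functions are $O(y)$ on $D$. Moreover $\Delta P_{0,\omega}(z_0)/(\omega y)$ tends to $2\sum_{j=0}^3(-1)^j\binom3j(1-ij)^{-1}\ne0$. Lemma \ref{first} gives $\dL\ge cy$.

Let $u>0$ be the length of $[s,t]\cap[0,\omega]$. The functional $\Delta\ell_{s,t}(\vp)$ is $uy^2$ times a third difference of $K_\vp$ near $b$ with step $y$. Hence it is at most $Cuy^5\|\vp'''\|$. Each $\mu^\lambda_{s,t}$ in \eqref{duh} has a wrapped Gaussian factor of variance $2u$. After convolution with this factor, a $1$-Lipschitz function has third derivative at most $C/u$. Therefore $\dC\le Cy^5$.
\end{example}

\begin{remark}\label{nouniform}
Fix a small $y$ and let $N\to\infty$. In Example \ref{exosc}, $\dG,\dC\to0$ while $\dL\ge c$. In Example \ref{exlag}, $\dM\to0$ while $\dC\ge c$, and hence $\dG\ge c$. So a bound on the mass alone does not give uniform continuity in either direction.
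\end{remark}

\subsection{Perturbations near the tip of a slit}

We use chains which are linearized by starlike functions, as a semigroup is by its Koenigs function. Fix a small $T\le\min\{A,1\}$ and put $y_*=y^{3q+7}$. For each $y$, let $(h_\theta)_{0\le\theta\le\theta_*}$ be a smooth family of starlike functions with $h_\theta(0)=0$ and $h_\theta'(0)=1$. Put $Q_\theta=h_\theta/(zh_\theta')$ and $R_\theta=\partial_\theta\log h_\theta$. We require the following, uniformly in $\theta$ and for small $y$.
\begin{enumerate}[label=\rm(S\arabic*)]
\item\label{S1} There is $c_1>0$ such that $\Re[Q_\theta(1-vR_\theta)]\ge0$ for $v\in[-c_1,c_1]$.
\item\label{S2} $\int_0^1I(R_\theta,u)\,du\le Cy^2$, and $Q_\theta R_\theta=O(y^3)$ outside any fixed neighborhood of $1$.
\item\label{S3} $|h_\theta(z)|\le(1+o(1))|z|/|1+z|^2$ for $|z-1|\le1/2$ and $|z|\le1-y_*$.
\end{enumerate}
Let $\Theta\colon[0,T]\to[0,\theta_*]$ be Lipschitz, with $|\dot\Theta|\le c_1$ and $\Theta=0$ on $[0,T/2]$. By \ref{S1}, $p^\Theta_t=Q_{\Theta(t)}(1-\dot\Theta(t)R_{\Theta(t)})$ is a Herglotz function, and $p_t^\Theta(0)=1$. Differentiation in $s$ shows that its transition mappings satisfy
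\begin{equation}\label{koenigs}
h_{\Theta(s)}\circ g_{s,t}=e^{s-t}h_{\Theta(t)}.
\end{equation}
Given a drift $\alpha$ and an angle $x_0$, define the tilded family by
\[
\tilde P_{s,t}(z)=-i\alpha_{s,t}+\int_s^tp^\Theta_r(e^{i(x_0+\alpha_r)}z)\,dr.
\]
Define the other family in the same way with $\Theta=0$. By \ref{P1}, $\tilde\nu_{s,t}$ is a rotation of the law with $\eta$-transform $\xi g_{s,t}$, where $\xi=e^{-i(x_0+\alpha_s)}$. Neither this rotation nor $\xi$ depends on $\Theta$.

\begin{lemma}\label{tip}
For all $\alpha$ and $x_0$ we have $\dL\le C(y_*+y^2\|\Theta\|)$.
\end{lemma}

\begin{proof}
We may assume $t\ge T/2$. For $0\le\theta\le\Theta(t)$ let $g=h_0^{-1}(e^{-t}h_\theta)$. This is a self-mapping of $\D$ by \eqref{koenigs} applied to a multiple of $\Theta$. With $\psi=\xi g/(1-\xi g)$,
\[
\partial_\theta\psi=\frac{\xi gQ_0(g)}{(1-\xi g)^2}R_\theta=zQ_\theta R_\theta\psi'.
\]
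Let $|z|\le1-y_*$. In a small fixed neighborhood of $1$, \ref{S3} gives $|h_0(g)|\le e^{-T/4}/4$. The growth theorem $|h_0(g)|\ge|g|/(1+|g|)^2$ then confines $g$ to a fixed compact subset of $\D$. There the first expression is at most $C|R_\theta|$. Outside that neighborhood the second expression is at most $Cy^3|\psi'|$. Since $\psi$ comes from a probability measure, $I(\psi',u)\le1/u$. Thus
\[
\int_{y_*}^1I(\partial_\theta\psi,u)\,du\le Cy^2+Cy^3\log(1/y_*)\le Cy^2,
\]
and Lemma \ref{dual}(3) finishes the proof.
\end{proof}

\begin{example}[A smoothed slit]\label{exsmooth}
Let
\[
Q_0=\frac{1+z}{1-(1-y)z},\qquad R=z(yQ_0)^3,\qquad h_\theta=z(1+z)^{y-2}e^{\theta R},\qquad\theta_*=c_1y^2.
\]
We have $\Re(1/Q_0)\ge y/2$, with equality on $\T\setminus\{-1\}$. Hence $|Q_0|\le2/y$, and also $|R'|\le C/y$. Since $1/Q_\theta=1/Q_0+\theta zR'$, for small $c_1$ we get $\Re(1/Q_\theta)\ge y/4$ and $|Q_\theta|\asymp|Q_0|$. So $h_\theta$ is starlike, $\Re Q_\theta\ge y|Q_\theta|^2/4$, and $|Q_\theta R|\le Cy|Q_\theta|^2$. This proves \ref{S1} for small $c_1$. Condition \ref{S2} follows from $|R|\le8y^3/|1-(1-y)z|^3$, and \ref{S3} is clear.

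We claim that
\begin{equation}\label{dMbound}
\dM\le C(y_*+y\|\Theta\|)\qquad\text{if }x_0=\pi\text{ and }\|\alpha\|\le y.
\end{equation}
Let $g=g_{s,t}$ correspond to $\lambda\Theta$, $0\le\lambda\le1$. By \eqref{koenigs},
\[
\partial_\lambda g=g\,Q_{\lambda\Theta(s)}(g)\,[\Theta(t)R(z)-\Theta(s)R(g)].
\]
If $|1-\xi g|\le1/2$, then $|g+1|\le1/2+y$. The Herglotz functions are uniformly bounded on $\{|w-1|\ge1/2\}$, so for small $T$ this forces $|z-1|\ge1/2$. In this case $|\partial_\lambda g|\le Cy^3\|\Theta\|$. Hence, in all cases, $\psi=\xi g/(1-\xi g)$ satisfies
\[
|\partial_\lambda\psi|\le C\|\Theta\|\Big(\frac{|R(z)|+|R(g)|}y+\frac{y^3}{|1-\xi g|^2}\Big).
\]
By Littlewood's subordination theorem, $I(R\circ g,u)\le I(R,u)$ and $I((1-\xi g)^{-2},u)\le1/u$. Lemma \ref{dual}(3) now gives \eqref{dMbound}.

For the lower bounds we evaluate at $z_0=(1-y)e^{-ix_0}$. At the point $z=1-y\zeta$, as $y\to0$,
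\[
yQ_0\to\frac2{1+\zeta},\qquad R\to\frac8{(1+\zeta)^3},\qquad yR'\to\frac{24}{(1+\zeta)^4}.
\]
Note also that $Q_0-Q_\theta=\theta zR'Q_0Q_\theta$ and $|\Delta P_{0,T}(z_0)|\le C\dG/y^2$.

\smallskip\noindent\textbf{Case (a).} Let $\alpha=0$ and $x_0=\pi$. Let $\Theta$ rise with slope $c_1$ on $[T/2,T/2+y^2]$ and then stay at $\theta_*$. Then $\dM\le Cy^3$ and $\dL\le Cy^4$, whereas
\[
|\Delta P_{0,T}(z_0)|=\tfrac T2|(Q_0-Q_{\theta_*})(1-y)|+O(y)\ge c/y.
\]
So $\dG\ge cy$.

On $\T$ we have $\Re p_t^\Theta\le Cy|Q_0|^2$. It follows that $\int(1-\cos x)^{-1}\,d(\sigma_T+\tilde\sigma_T)\le C$. Thus all Fourier coefficients of $\mu_{0,T}$ and $\tilde\mu_{0,T}$ have modulus at least $c$. As both total masses equal $T\le1$, \eqref{second} yields $|\Delta\hat\sigma_T(k)|\le C(k+1)\dC$ for $k\ge0$. Hence $|\Delta P_{0,T}(z_0)|\le C\dC/y^2$, and $\dC\ge cy$.

\smallskip\noindent\textbf{Case (b).} Keep $\alpha$ and $\Theta$ but take $x_0=0$. Again $\dL\le Cy^4$. On $[T/2,T/2+\omega y^2]$ both Herglotz functions are $O(1/y)$, and $y\Delta p_t(z_0)=c_1+O(\omega)+o(1)$. Lemma \ref{first} with $F=\mathrm{id}$ gives $\dM\ge cy$.

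\smallskip\noindent\textbf{Case (c).} Let $q>2$ and $x_0=\pi$. Choose $N\in(4\pi/T)\N$ with $N\asymp y^{-q}$, and put
\begin{equation}\label{wave}
\Theta(t)=c_1N^{-1}(1-\cos Nt)\qquad(T/2\le t\le T)
\end{equation}
and $\alpha_t=\omega y\sin Nt$. Then $\dM\le Cy^{1+q}$ and $\dL\le Cy^{2+q}$. Since $\|\Theta\|=o(y^2)$, we have $Q_0-p_t^\Theta=\dot\Theta Q_0R+o(1/y)$ uniformly. Therefore
\[
y\Delta P_{0,T}(z_0)\to\frac{c_1T}{4\pi}\int_0^{2\pi}\frac{16\sin u\,du}{(2-i\omega\sin u)^4}=\frac{c_1T}2\big(i\omega+O(\omega^2)\big)\ne0,
\]
and $\dG\ge cy$.
\end{example}

The entry (L,\,C) needs a finer construction. The mass has to lie close to the origin without damping the $n$-th Fourier coefficient of the classical law. We achieve this by placing it on the lattice $y\mathbb Z$.

\begin{example}[Four slits]\label{exfour}
Let $Q_0=\frac14\sum_{j=1}^4H(z,jy)$. Its zeros interlace with its poles on $\T$, so
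\[
1/Q_0=\sum_{j=1}^4a_jH(z,u_j),\qquad a_j>0,\quad\sum_ja_j=1.
\]
Here $u_4=\pi+5y/2$, and $u_j=y\vartheta_j$ with $j<\vartheta_j<j+1$ for $j\le3$. We have $yQ_0(e^{-iy\xi})\to\frac i2\sum_j(j-\xi)^{-1}$. Hence $\vartheta_1,\vartheta_2,\vartheta_3$ tend to the three simple zeros of this limit, and $a_j/y^2$ has a positive limit for $j\le3$.

For $j\le3$ put $B_j=\prod_{l\le3,\,l\ne j}(\vartheta_j-\vartheta_l)^{-1}$, so that $\sum B_j=\sum B_j\vartheta_j=0$. Define $u_j(\theta)=u_j+\theta yB_j/a_j$ for $j\le3$ and $u_4(\theta)=u_4$. Let $\theta_*=y^4$ and
\[
h_\theta=z\prod_{j=1}^4(1-ze^{iu_j(\theta)})^{-2a_j}.
\]
Then $1/Q_\theta=\sum_ja_jH(z,u_j(\theta))$ and $R_\theta=iy\sum_{j\le3}B_jH(z,u_j(\theta))$. Condition \ref{S3} holds because $y^2\log y_*\to0$. For $|z-1|\ge20y$, Taylor's formula and the two relations for the $B_j$ give
\[
|R_\theta(z)|\le C\big(\theta|z-1|^{-2}+y^3|z-1|^{-3}\big)\le Cy^3|z-1|^{-3}.
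\]
For $|z-1|\le20y$ we have $|R_\theta|\le Cy\sum_{j\le3}|z-e^{-iu_j(\theta)}|^{-1}$. Integrating these bounds, and noting that $Q_\theta$ is bounded away from the point $1$, we obtain \ref{S2}.

Write $Q_\theta=\sum_{j=1}^4w_jH(z,y\xi_j)$ and $r_j=R_\theta(e^{-iy\xi_j})\in\mathbb R$. In the variables $\xi$ and $\tau=\theta/y^2$, the function $1/(yQ_\theta(e^{-iy\xi}))$ is holomorphic near $(j,0)$. As $y\to0$ it converges there to a function with a simple zero at $\xi=j$ when $\tau=0$. By the implicit function theorem, $\xi_j$, $w_j$ and $r_j$ are holomorphic functions of $\tau$ in a fixed disk, and they converge as $y\to0$. At $\tau=0$ we have $\xi_j=j$ and $w_j=1/4$.

The rational function $Q_\theta R_\theta$ is imaginary on $\T$ and vanishes at $0$. The poles of $R_\theta$ cancel against zeros of $Q_\theta$. Comparing residues, we find
\begin{equation}\label{atoms}
Q_\theta(1-vR_\theta)=\sum_jw_j(1-vr_j)H(z,y\xi_j).
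\end{equation}
Since the $r_j$ are bounded, \ref{S1} follows.

Let $\xi_j'$, $w_j'$ and $r_j^0$ be the limits of $\partial_\tau\xi_j$, $\partial_\tau w_j$ and $r_j$ at $\tau=0$. The function $R_0(e^{-iy\xi})$ tends to $2/\prod_{l\le3}(\xi-\lim\vartheta_l)$, so $r_j^0\ne0$. This limit is not constant and $\partial_\theta(1/Q_\theta)=zR_\theta'$, so the numbers $\xi_j',w_j'$ do not all vanish. Consequently
\[
S_1=\sum_j\Big(\frac{\xi_j'}{2(J+j)^2}-\frac{w_j'}{J+j}\Big),\qquad S_2=\sum_j\frac{r_j^0}{(J+j)^2}
\]
are nonzero rational functions of $J$. Fix $J\in\N$ with $S_1S_2\ne0$, and take $x_0=Jy$. By \eqref{atoms},
\[
\tilde\ell_{0,T}(e_n)=in\alpha_T+y^{-2}\int_0^T\sum_jw_j(1-\dot\Theta r_j)\,\cK_y(J+\xi_j+\alpha_t/y)\,dt,
\]
where $w_j,r_j,\xi_j$ are evaluated at $\tau=\Theta(t)/y^2$.

\smallskip\noindent\textbf{Case (a).} Let $\alpha=0$. Let $\Theta$ rise with slope $c_1$ from time $T/2$ until it reaches $\omega y^4$, and then stay constant. The rise lasts $O(y^4)$ and contributes $o(1)$. Expanding in $\tau=\omega y^2$ and using \eqref{res}, we get $\Delta\ell_{0,T}(e_n)\to-2\pi i\omega TS_1$. Lemma \ref{tip} gives $\dL\le Cy^6$.

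\smallskip\noindent\textbf{Case (b).} Let $q>4/3$. Take $\Theta$ as in \eqref{wave} with $N\in(4\pi/T)\N$ and $N\asymp y^{-3q}$, and let $\alpha_t=\omega y^3\sin Nt$. Now $\tau=o(y^2)$, so replacing $\tau$ by $0$ in $w_j,r_j,\xi_j$ costs $o(1)$. Expanding $\cK_y$ at $J+j$ and using $\int_0^T\dot\Theta\,dt=0$, we get $\Delta\ell_{0,T}(e_n)\to\frac\pi2ic_1\omega TS_2$. Lemma \ref{tip} gives $\dL\le Cy^{3q+2}$.

\smallskip
In both cases $\Re\ell_{0,T}(e_n)\to0$, because $\cos nx-1=O(y^4)$ at the atoms of the unperturbed family. For small $\omega$ the limit of $\Delta\ell_{0,T}(e_n)$ is not in $2\pi i\mathbb Z$. Hence $\dC\ge cy$.
\end{example}

\begin{proof}[Proof of optimality in Theorem \ref{main}]
For (M,\,L) take two families with $\sigma=\tilde\sigma=0$. The other entries are covered as follows; for the column M we use $\dM\ge\dL$.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
(G,\,C), (C,\,G)&\ref{exC}&(M,\,C)&\ref{exlag}, \ref{exsmooth}(a)\\
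(G,\,M), (G,\,L)&\ref{exosc}&(L,\,M)&\ref{exsmooth}(b)\\
(C,\,M), (C,\,L)&\ref{exosc}, \ref{exfive}&(L,\,C)&\ref{exfour}(a), (b)\\
(M,\,G), (L,\,G)&\ref{exsmooth}(a), (c)&&
\end{tabular}
\end{center}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The upper bounds are the case $q=1$ of Theorem \ref{main}. In the driftless form of Example \ref{exosc} and in Example \ref{exsmooth}(a), we have $\alpha=\tilde\alpha=0$ and $m_t=\tilde m_t$. Using $m_t$ as the time parameter normalizes both chains. Appending a common piece extends them to the prescribed interval. This does not change $\dG$, and by Lemma \ref{contraction} it does not change $\dL$.
\end{proof}

\appendix
\section{The Wasserstein distance and moment generating functions}\label{app}

\begin{lemma}\label{dual}
The following hold with absolute constants.
\begin{enumerate}[label=\rm(\arabic*)]
\item For a finite signed measure $\tau$ and $|z|\le1-y$,
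\[
|\psi_\tau(z)|\le C\|\tau\|_*/y^2,\qquad I(\psi_\tau,y)+yI(\psi_\tau',y)\le C\|\tau\|_*/y.
\]
\item Let $\lambda$ be a real linear functional on trigonometric polynomials, extended complex linearly, such that $\psi_\lambda=\sum_{k\ge1}\lambda(e_k)z^k$ converges in $\D$. For $\vp\in\cT_n$,
\[
|\lambda(\vp)|\le|\lambda(1)|\,\|\vp\|+C\|\vp'\|\int_{1/(8n)}^1I(\Re\psi_\lambda,y)\,dy.
\]
\item For probability measures $\nu,\tilde\nu$ and $0\le y_*<1$,
\[
W_1(\nu,\tilde\nu)\le Cy_*+C\int_{y_*}^1I(\Re(\psi_\nu-\psi_{\tilde\nu}),y)\,dy.
\]
Moreover, \eqref{hyp} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel $ze^{ix}/(1-ze^{ix})$ has $C^1$ norm $O(y^{-2})$ in $x$, which gives the pointwise bound. The $L^1$ norms of this kernel and of its $x$-derivative are $O(1/y)$. For its $z$-derivative the corresponding norms are $O(1/y^2)$. Pair $\psi_\tau$ or $\psi_\tau'$ on the circle $|z|=1-y$ with a bounded function and apply Fubini's theorem.

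(2) By \eqref{jackson}, $\vp$ is the sum of its mean and of functions $\phi_j\in\cT_{2^j}$, $1\le2^j<2n$, which have mean zero and satisfy $\|\phi_j\|\le C2^{-j}\|\vp'\|$. Szeg\H{o}'s inequality \cite[Chapter X]{Zyg} says that the Fourier multiplier $|k|$ has norm at most $2^j$ on $\cT_{2^j}$. By exponentiation, for $r=1-2^{-j-1}$ the multiplier $r^{-|k|}$ has norm at most $r^{-2^j}\le2$. Let $\phi_j^r$ be the image of $\phi_j$ under the latter. Then
\[
|\lambda(\phi_j)|=\Big|\frac1\pi\int_0^{2\pi}\phi_j^r(x)\Re\psi_\lambda(re^{-ix})\,dx\Big|\le C2^{-j}\|\vp'\|\,I(\Re\psi_\lambda,2^{-j-1}).
\]
Sum over $j$, using that $I(\Re\psi_\lambda,y)$ is non-increasing in $y$.

(3) The function $u=1+2\Re\psi_\nu=(1-|\eta_\nu|^2)/|1-\eta_\nu|^2$ is positive and has mean $1$ on circles centered at $0$. So the integrand is at most $1$, and the first assertion follows from (2) as $n\to\infty$. Harnack's inequality gives $|\log u-\log\tilde u|\le\varrho(\eta_\nu,\eta_{\tilde\nu})$. Hence $|u-\tilde u|\le(u+\tilde u)(1\wedge\varrho(\eta_\nu,\eta_{\tilde\nu}))$, which proves \eqref{hyp}.
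\end{proof}

The operator in the last lemma is an Aleksandrov operator, whose action on smoothness classes was studied by Matheson \cite{Mat}. The difference quotient formula in the proof is a circle version of one familiar from free subordination \cite{Voi}.

\begin{lemma}\label{contraction}
For a probability measure $\nu$ and a real trigonometric polynomial $\vp$, let $U_\nu\vp(x)=\int\vp\,d(\delta_x\circlearrowright\nu)$. Then $U_\nu\vp$ is a trigonometric polynomial, $\|(U_\nu\vp)'\|\le\|\vp'\|$, and $\int\vp\,d(\lambda\circlearrowright\nu)=\int U_\nu\vp\,d\lambda$ for every probability measure $\lambda$. In particular $W_1(\lambda\circlearrowright\nu,\tilde\lambda\circlearrowright\nu)\le W_1(\lambda,\tilde\lambda)$.
\end{lemma}

\begin{proof}
The measure $\nu_x=\delta_x\circlearrowright\nu$ has moment generating function $\psi=\sum_{j\ge1}e^{ijx}\eta_\nu^j$. Since $\eta_\nu(0)=0$ and $\psi_{\lambda\circlearrowright\nu}=\psi_\lambda\circ\eta_\nu$, the first and third assertions follow. Next, $\partial_x\psi=i\psi(1+\psi)$. Write the right side as a double integral with respect to $\nu_x\otimes\nu_x$, symmetrize, and compare coefficients. This gives
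\[
(U_\nu\vp)'(x)=\frac12\iint(\vp(u)-\vp(v))\cot\frac{u-v}2\,\nu_x(du)\,\nu_x(dv),
\]
where the integrand equals $2\vp'(u)$ on the diagonal. The integrand is at most $2\|\vp'\|$ in modulus, because $s\cot(s/2)\le2$ for $0<s\le\pi$.
\end{proof}

\end{document}
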